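\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Sparse Estimators and Confidence Boxes, or the Exact Price of Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leeb and P\"otscher (2008) proved that the maximal scaled risk of a sparse estimator is unbounded. We determine how large it has to be. In a Gaussian linear regression model whose dimension may grow with sample size, consider all estimators that retain some irrelevant regressor with probability at most $\alpha$, and let the loss be the square of any monotone norm. Let $b$ be the smallest norm of the vector of half-widths of a simultaneous confidence box with coverage $1-\alpha$. Whenever $b^2$ is of larger order than the least squares risk, the minimax risk is asymptotic to $(1-\alpha)b^2$. The only condition on the design is a mild bound on collinearity. We show that the order of this bound cannot be relaxed, and that no condition is needed if wrong signs also count as errors. For well-conditioned designs, sparsity inflates the mean squared error by the factor $2(1-\alpha)(H+\log(1/\alpha))$, where $H$ is the entropy of the normalized least squares variances. In fixed dimension we also obtain rates for arbitrary loss functions and non-normal errors; this result contains the theorem of Leeb and P\"otscher.

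\textit{AMS Subject Classifications}: Primary 62C20, 62J07; secondary 62J15, 60G15

\textit{Key words and phrases}: sparsity, oracle property, Hodges' estimator, maximal risk, familywise error rate, simultaneous confidence intervals, hard-thresholding, noise stability
\end{abstract}

\section{Introduction}

Many estimators in current use are tuned so that they estimate the zero coefficients of a regression model by exact zeros with high probability. The SCAD estimator of Fan and Li (2001), thresholding rules, and least squares after consistent model selection are familiar examples. Leeb and P\"otscher (2008, Theorem 2.1) showed that all of them share the defect of Hodges' estimator: in a model of fixed dimension, the maximal scaled risk of a sparse estimator tends to the supremum of the loss function. See Yang (2005) for a related result, P\"otscher (2009) for the consequences for confidence sets, and Wu and Zhou (2019) for further discussion of the connection with Hodges' estimator.

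The theorem of Leeb and P\"otscher is qualitative. It does not say how the risk depends on the probability of a false selection, on the design, or on the number $k$ of regressors. Partial answers are available. Uniform convergence rates of particular estimators are derived in P\"otscher and Leeb (2009) and, for growing $k$, in P\"otscher and Schneider (2011). The logarithmic cost of doing well at a single point goes back to Bickel (1983) and Brown and Low (1996); see Duchi and Ruan (2021) for general losses. The work closest to ours is Song and Cheng (2023). For $k$ independent normal observations whose mean has at most $s$ nonzero coordinates, they show that the best worst-case \emph{expected number} of false selections compatible with a maximal risk of $sf$ is $k\exp\{-(1/2+o(1))f\}$, and they extend this to Gaussian random designs. Bounding the expected number by $\alpha$ thus costs a factor of about $2\log(k/\alpha)$.

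Sparsity, however, concerns the \emph{probability} of a false selection. This is a weaker constraint, and it does not split into a sum over the coordinates. An estimator might meet it cheaply by exploiting the correlations between the least squares coefficients, by working stepwise, or by using the coefficients that appear to be zero to remove noise from the others. We show that, to first order, none of this improves on hard-thresholding at the half-widths of the smallest simultaneous confidence box.\footnote{If the probability of a false selection does not tend to zero, an additional coin toss is needed. On the choice of such boxes for their own sake, see Montiel Olea and Plagborg-M{\o}ller (2019).} The result holds for every dimension $k\le n$, every level bounded away from one, and every monotone norm. It holds for every design if the estimator is also required to avoid wrong signs, and otherwise for every design that is not extremely collinear.

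The main result is given in Section 2, and an inequality for Gaussian vectors used in its proof is established in Section 3. One would like to drop the condition on collinearity altogether. Section 4 shows that this is impossible and that the condition has the right order. Section 5 returns to the setting of Leeb and P\"otscher (2008), with fixed dimension, general errors, and arbitrary loss.

\section{Exact Risk Behavior of Sparse Estimators}

Consider the model
\begin{equation}
y=X\theta+\epsilon,\qquad \epsilon\sim N(0,I_n),\qquad \theta\in\mathbb R^k, \label{model}
\end{equation}
where $X$ is nonstochastic and has rank $k$. Write the least squares estimator as $Y=\theta+Z$, so that $Z\sim N(0,\Sigma)$ with $\Sigma=(X'X)^{-1}$. Put $\sigma_i^2=\Sigma_{ii}$. Let $\Gamma$ be the correlation matrix of $Z$ and $\lambda$ its smallest eigenvalue. Let $\|\cdot\|$ be a \emph{monotone} norm, that is, $\|u\|\le\|v\|$ whenever $|u_i|\le|v_i|$ for all $i$. All weighted $\ell_p$-norms qualify.

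Let $0<\alpha<1$. We call a possibly randomized estimator $\hat\theta$ \emph{$\alpha$-sparse} if
\begin{equation}
\sup_\theta P_\theta\bigl(\hat\theta_i\ne0\text{ and }\theta_i=0\text{ for some }i\bigr)\le\alpha, \label{sparse}
\end{equation}
and \emph{$\alpha$-sign-correct} if it satisfies the stronger condition
\begin{equation}
\sup_\theta P_\theta\bigl(\hat\theta_i\ne0\text{ and }\hat\theta_i\theta_i\le0\text{ for some }i\bigr)\le\alpha. \label{sign}
\end{equation}
[These are strong control of the familywise error rate without and with directional errors; cf.~Shaffer (1980). Pointwise sparsity is treated in Section 5.] Let $R_0$ and $R_\pm$ be the infimum of $\sup_\theta E_\theta\|\hat\theta-\theta\|^2$ over the estimators satisfying (\ref{sparse}) and (\ref{sign}), respectively. Thus $R_0\le R_\pm$. Define
\begin{equation}
b=\min\bigl\{\|t\|:\ P(|Z_i|\le t_i\text{ for all }i)\ge1-\alpha\bigr\},\qquad \nu^2=E\|Z\|^2,\qquad T=b/\nu, \label{box}
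\end{equation}
and let $t^*$ attain the minimum. Note that $\nu^2$ is the risk of least squares. Limits are taken along an arbitrary sequence of problems: $k$, $X$, $\alpha$ and the norm may all depend on $n$.

\begin{theorem}\label{main}
Suppose that $\limsup\alpha<1$ and $T\to\infty$.

(a) For every sequence of designs, $R_\pm\sim(1-\alpha)b^2$.

(b) If $\log(1/\lambda)=o(T^2)$, then also $R_0\sim(1-\alpha)b^2$.

\noindent Moreover, every sequence of estimators satisfying (\ref{sign}), and under the condition in (b) every sequence satisfying (\ref{sparse}), obeys
\begin{equation}
\sup_\theta P_\theta\bigl(\|\hat\theta-\theta\|\ge(1-\delta)b\bigr)\ge1-\alpha-o(1)\qquad\text{for each }\delta>0. \label{prob}
\end{equation}
\end{theorem}

In words, sparsity multiplies the least squares risk by $(1-\alpha)T^2$. By (\ref{prob}) this is not caused by rare large errors, and a corresponding lower bound follows for every nondecreasing function of $\|\hat\theta-\theta\|$.

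For the Euclidean norm $T\ge\Phi^{-1}(1-\alpha/2)$, so that $T\to\infty$ whenever $\alpha\to0$. The condition in (b) holds if the condition number of $X'X$ is $e^{o(T^2)}$. In the typical case where $T^2$ is of order $\log k$, this allows condition numbers of size $k^{o(1)}$. For mean squared error the result often takes an explicit form. Put $p_i=\sigma_i^2/\tr\Sigma$ and $H=-\sum_ip_i\log p_i$, so that $H=\log k$ if the variances are equal.

\begin{corollary}\label{entropy}
Let the norm be Euclidean, $\limsup\alpha<1$, and $L=H+\log(1/\alpha)\to\infty$. Suppose that the condition number of $\Gamma$ is $e^{o(L)}$, or that $\log k=o(\log(1/\alpha))$. Then
\[
R_0\sim R_\pm\sim2(1-\alpha)\bigl(H+\log(1/\alpha)\bigr)\tr\Sigma .
\]
\end{corollary}

The proofs use the following classical facts about centered Gaussian vectors $V$ and $V'$; see Anderson (1955), Ledoux and Talagrand (1991), and Boucheron, Lugosi, and Massart (2013). We write $\phi$ for the standard normal density, $\bar\Phi=1-\Phi$, and $\succeq$ for the semidefinite order.

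\begin{itemize}
\item[(G1)] \emph{Isoperimetry and concentration.} Let $V$ have unit variances, and let $G$ be $\max_i(V_i-a_i)$ or $\max_i(|V_i|-a_i)$. Then $\Phi^{-1}(P(G\le u))-u$ is nondecreasing in $u$, and $Ee^{s(G-EG)}\le e^{s^2/2}$. In particular, $G$ differs from its mean and its median by $O_p(1)$, whatever the dimension.
\item[(G2)] \emph{Anderson.} If $\operatorname{Cov}V\succeq\operatorname{Cov}V'$, then $P(V\in K)\le P(V'\in K)$ for every symmetric convex set $K$.
\item[(G3)] \emph{Slepian.} If $V$ has nonnegative correlations, then $P(V_i\le u_i\text{ for all }i)\ge\prod_iP(V_i\le u_i)$.
\item[(G4)] \emph{Sudakov--Fernique.} If $E(V_i-V_j)^2\le E(V_i'-V_j')^2$ for all $i,j$, then $E\max V_i\le E\max V_i'$. In particular, if $N$ coordinates of $V$ have pairwise $L^2$-distances at least $a$, then $a\sqrt{\log N}\le C\,E\max V_i$ for an absolute constant $C$.
\end{itemize}
We also use the elementary bound
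\begin{equation}
\bar\Phi(z+u)\le e^{-uz-u^2/2}\,\bar\Phi(z)\qquad(z\in\mathbb R,\ u\ge0). \label{tail}
\end{equation}

The main tool is the following lemma, which is proved in Section 3. It says that if a Gaussian vector can exceed a high level, then it can also hit very short prescribed intervals somewhat below that level.

\begin{lemma}\label{hit}
For each $\eta\in(0,1/4]$ there is $\zeta\in(0,\eta]$ with the following property. Consider a sequence of nonsingular centered Gaussian vectors $W$ with unit variances, of numbers $\xi\to\infty$, $\alpha\in(0,1)$, $h\in(0,1]$, and of measurable functions $g_i:\mathbb R\to[0,1]$, such that

(i) $P(\max_iW_i>(1+4\eta)\xi)\ge\alpha e^{-o(\xi^2)}$;

(ii) $\log(1/h)=o(\xi^2)$, and each $g_i$ is at least $h$ on some interval of length $h$ contained in $[(1-\zeta)\xi,(1+\zeta)\xi]$.

\noindent Then $q=1-E\prod_i(1-g_i(W_i))$ satisfies $\alpha/q\le\alpha+o(1)$.
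\end{lemma}

\textbf{Proof of Theorem \ref{main}:} Rescaling the coordinates and the norm, we may assume that $\sigma_i=1$ and $\Sigma=\Gamma$. Let $\one$ be the vector of ones. Jensen's inequality gives $\sqrt{2/\pi}\,\|\one\|\le E\|Z\|\le\nu$, and hence $\|T\one\|\le2b$. Since $\Phi^{-1}(1-\alpha)$ is bounded below, (G1) and (\ref{tail}) give
\begin{equation}
P(|Z_i|>t_i^*+u\text{ for some }i)=o(\alpha)\qquad\text{whenever }u\to\infty. \label{widen}
\end{equation}

\emph{Step 1: The upper bound.} For a vector $t$ of thresholds, let $\hat\theta^t_i=Y_i$ if $|Y_i|>t_i$, and $\hat\theta^t_i=0$ otherwise. If $|Z_i|\le t_i$ for all $i$, then every nonzero $\hat\theta^t_i$ has the strict sign of $\theta_i$. Also, $\|\hat\theta^t-\theta\|\le\|t\|+\|Z\|$. Taking $t=t^*$ shows that
\begin{equation}
R_0\le R_\pm\le(b+\nu)^2. \label{upper}
\end{equation}
Now take $t=t^*+\sqrt T\one$. Then $\|t\|\sim b$, and by (\ref{widen}) the probability $\alpha'$ that $|Z_i|>t_i$ for some $i$ is $o(\alpha)$. Use $Y$ with probability $\alpha-\alpha'$, and $\hat\theta^t$ otherwise. This estimator satisfies (\ref{sign}), and its risk is at most $\nu^2+(1-\alpha+\alpha')(\|t\|+\nu)^2\sim(1-\alpha)b^2$.

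It remains to prove (\ref{prob}), which implies the lower bounds on the risk. We do so with $3\delta$ in place of $\delta$, for fixed $\delta\in(0,1/3)$.

\emph{Step 2: A consequence of the minimality of the box.} Put $\gamma=\delta^2/5$. From now on, $t_i$ is the smallest integer multiple of $\gamma T$ that is at least $t_i^*+\gamma T$. Then $\|t\|\le(1+4\gamma)b$. For $A\subseteq\{1,\dots,k\}$, let $t_{A^c}$ be obtained from $t$ by setting the coordinates in $A$ to zero. Call $A$ \emph{large} if $\|t_{A^c}\|\le(1-\delta)b$. For large $A$, the vector $(1-\delta)t+\delta t_{A^c}$ has norm at most
\[
(1-\delta)(1+4\gamma+\delta)b\le(1-\delta^2+4\gamma)b<b .
\]
Hence $Z$ leaves the box with these half-widths with probability greater than $\alpha$. By (\ref{widen}), the coordinates in $A^c$ contribute only $o(\alpha)$, uniformly in $A$. Thus, eventually, $|Z_i|>(1-\delta)t_i$ for some $i\in A$ with probability at least $\alpha/2$.

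Split $A$ according to the value $j\gamma T$, $j\ge1$, of $t_i$. We have $\sum j^{-2}<2$, and eventually $\gamma T\ge1$. Consequently, every large $A$ has a subset $B$ on which $t_i$ equals a constant $\tau\ge\gamma T$ and for which
\begin{equation}
P\Bigl(\max_{i\in B}|Z_i|>(1-\delta)\tau\Bigr)\ge\frac{\alpha}{4\tau^2}. \label{bucket}
\end{equation}

\emph{Step 3: The priors.} Put $\mu=(1-2\delta)t$, $c^2=T/(1+T)$, and $m=\mu+c^2(Y-\mu)$. With $\varphi_K$ denoting the $N(0,K)$-density, we have
\begin{equation}
\varphi_{T\Gamma}(\theta-\mu)\,\varphi_\Gamma(Y-\theta)=\varphi_{(1+T)\Gamma}(Y-\mu)\,\varphi_{c^2\Gamma}(\theta-m). \label{bayes}
\end{equation}
For part (a) we use the prior $N(\mu,T\Gamma)$. Then $Y\sim N(\mu,(1+T)\Gamma)$, and the posterior is $N(m,c^2\Gamma)$. In this case we put $\omega=0$ and $g_i^0=1_{(-\infty,0]}$.

For part (b) the prior has to produce exact zeros without revealing them. We restrict the same Gaussian density to a fine lattice.\footnote{That such a lattice becomes invisible after Gaussian smoothing is an idea from lattice cryptography; see Micciancio and Regev (2007) and Peikert (2010).} Put $\omega^2=\lambda/T$ and $d_i=\omega\sqrt\lambda/t_i$. Give the points of $\mathcal L=\prod_id_i\mathbb Z$ prior masses proportional to $\varphi_{T\Gamma}(\theta-\mu)$. By Poisson summation,
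\[
r_i(u):=d_i\sum_{l\in\mathbb Z}\varphi_{\omega^2}(ld_i-u)=1+2\sum_{l\ge1}e^{-2\pi^2l^2t_i^2/\lambda}\cos(2\pi lu/d_i).
\]
As $\lambda\le1$ and $t_i\ge\gamma T$, eventually $|r_i-1|\le3e^{-t_i^2/\lambda}$ for all $i$. Since $\Gamma\succeq\lambda I$, (G2) gives $\prod_i(1-2\bar\Phi(t_i^*/\sqrt\lambda))\ge1-\alpha$. Hence $\sum_i\bar\Phi(t_i^*/\sqrt\lambda)=O(1)$. The ratio $e^{-u^2}/\bar\Phi(u)$ is bounded for $u\ge0$, and so
\[
\sum_ie^{-t_i^2/\lambda}\le e^{-\gamma^2T^2}\sum_ie^{-(t_i^*)^2/\lambda}\to0 .
\]
It follows that $\prod_ir_i(u_i)\to1$ uniformly in $u\in\mathbb R^k$.

If $K\succeq\omega^2I$ and $U\sim N(a,K-\omega^2I)$, then
\begin{equation}
\Bigl(\prod_id_i\Bigr)\varphi_K(\theta-a)=E\prod_id_i\varphi_{\omega^2}(\theta_i-U_i). \label{conv}
\end{equation}
The sum of (\ref{conv}) over $\theta\in\mathcal L$ is $E\prod_ir_i(U_i)=1+o(1)$, uniformly in $a$ and $K$. By (\ref{bayes}), the marginal density of $Y$ is therefore $(1+o(1))\varphi_{(1+T)\Gamma}(Y-\mu)$. Likewise, the posterior mass of $\theta\in\mathcal L$ is $1+o(1)$ times (\ref{conv}) with $K=c^2\Gamma$ and $a=m$. Both statements hold uniformly. Put $g_i^0(u)=d_i\varphi_{\omega^2}(u)/r_i(u)\in[0,1]$. The sum of (\ref{conv}) over those $\theta\in\mathcal L$ that have a zero coordinate in a given set $B$ is
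\[
E\Bigl[\prod_ir_i(U_i)\Bigl\{1-\prod_{i\in B}\bigl(1-g_i^0(U_i)\bigr)\Bigr\}\Bigr].
\]

The two cases can now be treated together. Call coordinate $i$ \emph{forbidden} if $\theta_i\le0$ in case (a), and if $\theta_i=0$ in case (b). Uniformly in $B$ and $Y$,
\begin{equation}
P(\text{some }i\in B\text{ is forbidden}\mid Y)=(1+o(1))\Bigl\{1-E\prod_{i\in B}\bigl(1-g_i^0(m_i+V_i)\bigr)\Bigr\}, \label{post}
\end{equation}
where the expectation is over $V\sim N(0,c^2\Gamma-\omega^2I)$. Furthermore, $\|Y-\mu\|=O_p(\sqrt T\nu)=o_p(b)$ and $\|Y-\theta\|=O_p(\nu)$, so that
\begin{equation}
\|m-\mu\|+\|\theta-\mu\|=o_p(b). \label{close}
\end{equation}

\emph{Step 4: A large set is likely to contain a forbidden coordinate.} Let $\zeta$ be the constant of Lemma \ref{hit} for $\eta=\delta/4$, and put
\[
G=\{i:|m_i-\mu_i|\le\zeta\mu_i/2\}.
\]
Consider any sequence of values of $Y$ and of large sets $A\subseteq G$. Take $B$ and $\tau$ from Step 2, and put $\xi=(1-2\delta)\tau$. Then $\mu_i=\xi$ on $B$. The $V_i$ have common variance $v^2=c^2-\omega^2\le1$, and $v\to1$. We apply Lemma \ref{hit} to $W=(-V_i/v)_{i\in B}$ and $g_i(u)=g_i^0(m_i-vu)$.

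The covariance matrix of $W$ dominates that of $(c^2-1/T)^{1/2}(Z_i)_{i\in B}$, and $(1+\delta)(1-2\delta)<1-\delta$. By (G2), (\ref{bucket}) and symmetry, eventually
\[
P\bigl(\max W_i>(1+\delta)\xi\bigr)\ge\alpha/(8\tau^2).
\]
This is condition (i).

For $i\in B$ we have $g_i^0\ge h$ on $[-h,0]$. Here $h=1$ in case (a). In case (b) we can take $h=\min\{\omega,\sqrt\lambda/(5\tau)\}$, because $\phi(1)>1/5$ and $r_i\to1$. In both cases $\log(1/h)=o(\xi^2)$; this is the only place where the condition on $\lambda$ is used. Hence $g_i\ge h$ on $[m_i/v,(m_i+h)/v]$. This interval has length at least $h$, and it eventually lies in $[(1-\zeta)\xi,(1+\zeta)\xi]$ because $B\subseteq G$. This is condition (ii).

The sequence of choices was arbitrary. By Lemma \ref{hit} and (\ref{post}), there are therefore nonrandom numbers $q_n$ with $\alpha/q_n\le\alpha+o(1)$ such that every large $A\subseteq G$ contains a forbidden coordinate with posterior probability at least $q_n$.

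\emph{Step 5: The lower bound.} Let $\hat\theta$ satisfy (\ref{sign}) in case (a) or (\ref{sparse}) in case (b), and put $A=\{i\in G:\hat\theta_i>0\}$. The posterior given $y$ and any randomization depends only on $Y$. A forbidden coordinate in $A$ is an error of the kind whose probability is at most $\alpha$. Hence $q_nP(A\text{ is large})\le\alpha$, and $A$ is large with probability at most $\alpha+o(1)$.

For $i\in G\setminus A$ we have $\mu_i\le|\hat\theta_i-\mu_i|$, and for $i\notin G$ we have $\mu_i\le(2/\zeta)|m_i-\mu_i|$. If $A$ is not large, monotonicity of the norm gives
\[
(1-2\delta)(1-\delta)b<\|\mu_{A^c}\|\le\|\hat\theta-\mu\|+(2/\zeta)\|m-\mu\| .
\]
By (\ref{close}), $\|\hat\theta-\theta\|\ge(1-3\delta)b$ with probability at least $1-\alpha-o(1)$ under the prior. The supremum over $\theta$ is at least this average. \qed

\textbf{Proof of Corollary \ref{entropy}:} By the union bound, the half-widths $\sigma_i\{2\log(2/(\alpha p_i))\}^{1/2}$ are feasible in (\ref{box}). Hence $T^2\le2L+2\log2$.

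Let $\ell$ be the largest eigenvalue of $\Gamma$. Theorem 1(i) of Chen, Dafnis, and Paouris (2015) states that $E\prod_if_i(Z_i)\le\prod_i(Ef_i(Z_i)^\ell)^{1/\ell}$ for nonnegative $f_i$. Put $u_i=t_i^*/\sigma_i$ and $\beta_i=2\bar\Phi(u_i)$. Taking indicator functions gives $\sum\beta_i\le-\ell\log(1-\alpha)=O(\ell\alpha)$. Jensen's inequality yields both $\log(1/\beta_i)\le u_i^2/2+u_i$ and $\sum p_i\log(\beta_i/p_i)\le\log\sum\beta_i$. Since $T^2=\sum p_iu_i^2$, we obtain
\[
T^2/2+T\ge\sum_ip_i\log(1/\beta_i)\ge L-\log\ell-O(1).
\]
Under the first condition, $\lambda\le1\le\ell$ shows that $\log\ell$ and $\log(1/\lambda)$ are $o(L)$. Thus $T^2\sim2L$, and Theorem \ref{main} applies.

Under the second condition, $\alpha\to0$ and $2L\sim z^2$, where $z=\Phi^{-1}(1-\alpha)$. The upper bound follows from (\ref{upper}). For the lower bound let $\theta_i=u\sigma_i$ for all $i$, with $u=z-\sqrt z$. The point $\theta-\theta_i\Sigma e_i/\sigma_i^2$, where $e_i$ is the $i$-th basis vector, has $i$-th coordinate zero and Mahalanobis distance $u$ from $\theta$. By the Neyman--Pearson lemma, (\ref{sparse}) implies $P_\theta(\hat\theta_i=0)\ge\Phi(\sqrt z)$. The risk at $\theta$ is therefore at least $u^2\Phi(\sqrt z)\tr\Sigma\sim2L\tr\Sigma$. \qed

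Outside the range of the corollary, the correlations enter the leading constant. Suppose that the $\sigma_i$ are equal, that all correlations equal a fixed $\rho\in(0,1)$, that $k\to\infty$, and that $\log(1/\alpha)=o(\log k)$. For the Euclidean norm we then have $T^2\sim2(1-\rho)\log k$. [The lower bound follows from (G2) and $\Gamma\succeq(1-\rho)I$. The upper bound follows by splitting off the common factor.] Theorem \ref{main}(b) applies, since $\lambda=1-\rho$.

Theorem \ref{main}(a) also gives a finite-sample statement. There is an absolute constant $c_0>0$ such that
\[
c_0(b+\nu)^2\le R_\pm\le(b+\nu)^2
\]
for every design, every monotone norm, and every $\alpha\le1/2$. Indeed, $R_\pm\ge\nu^2$ because least squares is minimax. A sequence of problems with $R_\pm/(b+\nu)^2\to0$ would thus have $T\to\infty$, contradicting the theorem.

\section{A Hitting Lemma for Gaussian Vectors}

We need a variant of the multivariate noise stability inequality of Neeman (2014), who treats the case of nonnegative correlations $\rho_{ij}=\tilde\rho_{ij}$. The proof follows the method of that paper and of Mossel and Neeman (2015).

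\begin{lemma}\label{compare}
Let $W$ and $\tilde W$ be nonsingular centered Gaussian vectors with unit variances whose correlations satisfy $|\rho_{ij}|\le\tilde\rho_{ij}$. For measurable $f_i:\mathbb R\to[0,1]$,
\[
E\prod_if_i(W_i)\le P\bigl(\tilde W_i\le\Phi^{-1}(Ef_i(W_i))\text{ for all }i\bigr).
\]
\end{lemma}

\textbf{Proof:} By continuity we may assume that the $f_i$ are bounded away from $0$ and $1$. Let $F$ be the distribution function of $\tilde W$, and let subscripts on $F$ denote partial derivatives. Then $F_{ij}\ge0$ for $i\ne j$. The density $\varphi$ of $\tilde W$ satisfies $\sum_j\tilde\rho_{ij}\partial_j\varphi(u)=-u_i\varphi(u)$. Integrating this identity over all coordinates but the $i$-th gives
\[
F_{ii}+u_iF_i=-\sum_{j\ne i}\tilde\rho_{ij}F_{ij}.
\]
Define $J(p)=F(u)$, where $u_i=\Phi^{-1}(p_i)$. Then $\partial_{ij}J=F_{ij}/(\phi(u_i)\phi(u_j))$ for $i\neq j$, and $\partial_{ii}J=(F_{ii}+u_iF_i)/\phi(u_i)^2$. For real numbers $w_i$ and $a_i=w_i/\phi(u_i)$, it follows that
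\begin{equation}
\sum_{i,j}\rho_{ij}w_iw_j\,\partial_{ij}J=-\sum_{i<j}F_{ij}\bigl\{\tilde\rho_{ij}(a_i^2+a_j^2)-2\rho_{ij}a_ia_j\bigr\}\le0. \label{hess}
\end{equation}
Let $B(s)$ be a Brownian motion with $B(1)=W$ and natural filtration $\mathcal F_s$. The martingales $M_i(s)=E[f_i(W_i)\mid\mathcal F_s]$ have the form $dM_i=w_i(s)\,dB_i$. By It\^o's formula and (\ref{hess}), $J(M(s))$ is a bounded supermartingale, so that $EJ(M(1))\le J(M(0))$. Finally, $J(M(1))\ge\prod_if_i(W_i)$ by (G3). \qed

We apply this with $\tilde\rho_{ij}=(1+\rho_{ij}^2)/2\ge|\rho_{ij}|$. By the Schur product theorem, these numbers form a positive definite correlation matrix.

\begin{lemma}\label{width}
For this choice of $\tilde W$, we have $E\max|W_i|\le C_0(1+E\max\tilde W_i)$ with an absolute constant $C_0$.
\end{lemma}

\textbf{Proof:} Note that $E(\tilde W_i-\tilde W_j)^2=1-\rho_{ij}^2$. Choose a maximal set of indices with pairwise $|\rho_{ij}|\le0.9$, and let $N$ be its size. By (G4), $\sqrt{\log N}$ is at most a constant times $E\max\tilde W_i$. Assign every index $i$ to a chosen index $l$, and pick a sign $s_i$, such that $s_i\rho_{il}>0.9$. Within each of the resulting $N$ classes, the variables $s_iW_i$ have correlations at least $2(0.9)^2-1>0$. Hence
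\[
E(s_iW_i-s_jW_j)^2=2(1-|\rho_{ij}|)\le2(1-\rho_{ij}^2).
\]
By (G4), the maximum of $s_iW_i$ over a class has mean at most $\sqrt2E\max\tilde W_i$, and so does the maximum of $-s_iW_i$. The exponential bound in (G1), applied to these $2N$ maxima, gives $E\max|W_i|\le\sqrt2E\max\tilde W_i+\sqrt{2\log(2N)}$. \qed

\textbf{Proof of Lemma \ref{hit}:} Let $M$ be the median of $\max W_i$. Passing to subsequences, we may assume that one of the following two cases holds throughout.

\emph{Case 1: $M<(1+\eta)\xi$.} We show that $q/\alpha\to\infty$. Define $z$ by $\bar\Phi(z)=P(\max W_i>(1+4\eta)\xi)$. By (G1), $z\ge3\eta\xi$. By (G1) and (\ref{tail}),
\[
P\bigl(\max W_i>(1+2\eta)\xi\bigr)\ge\bar\Phi(z-2\eta\xi)\ge e^{2\eta^2\xi^2}\bar\Phi(z).
\]
In view of (i), the event $\mathcal A=\{(1+2\eta)\xi<\max W_i\le(1+4\eta)\xi\}$ eventually has probability at least $\alpha e^{\eta^2\xi^2}$.

Let $W_I=\max W_i$, and let $W'$ be an independent copy of $W$. The event $\mathcal A\cap\{|W_I'|\le\xi\}$ eventually has probability at least $P(\mathcal A)/2$. On this event, the path $W_I\cos s+W_I'\sin s$, $0\le s\le\pi$, runs from above $(1+\zeta)\xi$ to below zero at speed at most $3\xi$. It therefore spends time at least $h/(3\xi)$ in the interval on which $g_I\ge h$. For each $s$, the vector $W\cos s+W'\sin s$ has the law of $W$. Moreover, $1-\prod_i(1-g_i)\ge\max_i g_i$. Integrating over $s$ gives $\pi q\ge h^2P(\mathcal A)/(6\xi)$, and the claim follows from (ii).

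\emph{Case 2: $M\ge(1+\eta)\xi$.} We show that $q\to1$. Put $a=1/(1+\eta/2)$ and $a'=\sqrt{1-a^2}$. Write $W=aW^1+a'W^2$, where $W^1$ and $W^2$ are independent copies of $W$. The first summand will bring many coordinates near $\xi$, and the second will move one of them into its interval.\footnote{Decompositions of this kind are familiar from the study of multiple peaks of Gaussian fields; cf.~Ding, Eldan, and Zhai (2015).}

Define $\psi\in(0,\pi/2)$ by $\cos\psi=\xi/(aM)$. Since $\cos\psi\le(1+\eta/2)/(1+\eta)$, we have $\sin\psi\ge2c_1$ for some $c_1>0$ that depends only on $\eta$. The vectors
\[
U=W^1\cos\psi+W^2\sin\psi,\qquad U'=-W^1\sin\psi+W^2\cos\psi
\]
are again independent copies of $W$. Let $U_I=\max U_i$. Then $U_I=M+O_p(1)$ by (G1), and $U'_I$ is standard normal. Inverting the rotation gives $aW^1_I=\xi+O_p(1)$ and $W_I^2\ge2c_1\xi-O_p(1)$. With
\[
D=\{i:|aW_i^1-\xi|\le\zeta\xi\},
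\]
we conclude that $P(\max_{i\in D}W_i^2\ge c_1\xi)\to1$. Thus, outside a set of values of $W^1$ of probability $o(1)$, the conditional probability of this event given $W^1$ is at least $1/2$.

Fix such a value of $W^1$. Then $E\max_{i\in D}|W_i^2|\ge c_1\xi/2$. By Lemma \ref{width}, eventually $E\max_{i\in D}\tilde W_i\ge c_2\xi$, where $c_2=c_1/(3C_0)$. For $i\in D$, the function $u\mapsto g_i(aW_i^1+a'u)$ is at least $h$ on an interval of length $h$ within $[-2\zeta\xi/a',2\zeta\xi/a']$. Its standard normal mean is therefore at least $h^2\phi(2\zeta\xi/a')$, which by (ii) eventually exceeds $\bar\Phi(3\zeta\xi/a')$. Lemma \ref{compare} now yields
\[
E\Bigl[\prod_i(1-g_i(W_i))\Bigm|W^1\Bigr]\le P\Bigl(\max_{i\in D}\tilde W_i\le3\zeta\xi/a'\Bigr).
\]
With the choice $\zeta=\min\{\eta,a'c_2/6\}$, the right-hand side tends to zero by (G1), uniformly over the values of $W^1$ under consideration. \qed

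\section{Failure of the Formula under Strong Collinearity}

Since part (a) of Theorem \ref{main} holds for all designs, it is natural to conjecture the same for part (b). This conjecture is false. In fact, $o(T^2)$ cannot be replaced by any fixed multiple of $T^2$, however small.

\begin{theorem}\label{counter}
Let $0<\kappa\le1$. There is a sequence of designs with $k\to\infty$ such that, for the Euclidean norm and $\alpha=1/\log k$,
\[
\lambda=k^{-\kappa},\qquad T^2\sim2\log k,\qquad \limsup R_0/b^2\le1-\kappa/20 .
\]
\end{theorem}

In these designs the noise is close to a low-dimensional subspace. If many coefficients vanish, their least squares estimates form a pattern that can be recognized. If few vanish, a lower threshold suffices. By Theorem \ref{main}(a), the gain necessarily comes with sign errors.

\medskip
\textbf{Proof of Theorem \ref{counter}:} Write $|\cdot|$ for the Euclidean norm, and put $d=\lceil(\log k)^2\rceil$. For large $k$ there are unit vectors $u_1,\dots,u_k\in\mathbb R^d$ with the following properties:
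\begin{itemize}
\item[(U1)] $|u_i'u_j|\le(\log k)^{-1/4}$ for $i\ne j$.
\item[(U2)] If $|w|=1$, at most $k^{1-\kappa/5}$ indices satisfy $|u_i'w|\le k^{-\kappa/4}$.
\item[(U3)] If $|w|\le2\sqrt d$, at most $k^{0.9}$ indices satisfy $|u_i'w|>\sqrt{\log k}$.
\end{itemize}
To see this, draw the $u_i$ independently and uniformly from the sphere. For $|w|=1$, the variable $u_i'w$ has density at most $\sqrt d$, and $P(|u_i'w|>r)\le2e^{-dr^2/2}$. Property (U1) follows from the union bound. For (U2) take a $k^{-\kappa/4}$-net of the sphere, and for (U3) a $1$-net of the ball. Both nets can be chosen with $\exp\{O((\log k)^3)\}$ points. It suffices to verify the counts at the net points, with thresholds $2k^{-\kappa/4}$ and $\sqrt{\log k}-1$. These counts are binomial, with means at most $4\sqrt d\,k^{1-\kappa/4}$ and $k^{7/8+o(1)}$, respectively. A binomial variable with mean at most $e^{-2}x$ exceeds $x$ with probability at most $e^{-x}$. Hence all three properties hold with probability tending to one.

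Put $\lambda=k^{-\kappa}$ and $\Sigma=(1-\lambda)(u_i'u_j)_{i,j}+\lambda I$, and take $X=\Sigma^{-1/2}$. Then $\sigma_i=1$, and the smallest eigenvalue of $\Sigma$ is $\lambda$ because $k>d$. The union bound gives $b^2\le2k\log(2k/\alpha)$. Conversely, if $|t|^2\le2(1-\delta)k\log k$, then at least $\delta k/2$ indices have $t_i^2\le2(1-\delta/2)\log k$. By (U1), (G4) and (G1), the maximum of $Z_i$ over these indices is at least $(1-o_p(1))\sqrt{2\log k}$. The coverage of such a box thus tends to zero, and $T^2=b^2/k\sim2\log k$.

We now construct the estimator. Put $\Delta=\sqrt\lambda\log k$ and $N=k^{1-\kappa/20}$, and define
\[
S(w)=\{i:|Y_i-u_i'w|\le\Delta\}.
\]
Call $w$ \emph{rich} if $|w|\le2\sqrt d$ and $S(w)$ has at least $N$ elements. Let $S^*$ be the union of $S(w)$ over all rich $w$. [By compactness, $\{Y:i\in S^*\}$ is closed.] With $\tau^2=2\log(4N/\alpha)$, put $\hat\theta_i=0$ if $|Y_i|\le\tau$ or $i\in S^*$, and $\hat\theta_i=Y_i$ otherwise.

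This estimator is $\alpha$-sparse for large $k$. If $\theta$ has fewer than $N$ zero coordinates, a false selection has probability at most $2Ne^{-\tau^2/2}=\alpha/2$. Otherwise, write $Z_i=u_i'w_0+\sqrt\lambda\,\chi_i$, where $w_0\sim N(0,(1-\lambda)I_d)$ and the $\chi_i$ are independent standard normal variables. With probability $1-o(\alpha)$ we have $|w_0|\le2\sqrt d$ and $\max|\chi_i|\le\log k$. On that event $S(w_0)$ contains all zero coordinates of $\theta$. Hence $w_0$ is rich, and no false selection occurs.

To bound the risk, suppose that $|w-\tilde w|\ge1$. Every $i\in S(w)\cap S(\tilde w)$ satisfies $|u_i'(w-\tilde w)|\le2\Delta\le k^{-\kappa/4}$. By (U2), the intersection has at most $k^{1-\kappa/5}$ elements. Put $M=\lceil2k^{\kappa/20}\rceil$. If there were $M$ rich points at mutual distances at least one, their sets would together contain at least
\[
MN-M^2k^{1-\kappa/5}\ge2k-o(k)
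\]
indices, which is impossible. Thus there are fewer than $M$ rich points $w_l$ such that every rich point is within distance one of some $w_l$.

If $i\in S^*$ and $|Y_i|>\tau$, it follows that $|u_i'w_l|\ge\tau-\Delta-1>\sqrt{\log k}$ for some $l$. By (U3), there are at most $Mk^{0.9}=O(k^{0.95})$ such indices. Each of them has $|Y_i|\le2\sqrt d+\Delta=O(\log k)$. For every value of $Y$, therefore,
\[
|\hat\theta-Y|^2\le k\tau^2+O\bigl(k^{0.95}(\log k)^2\bigr)=(1-\kappa/20+o(1))\,b^2 .
\]
Since $E|Z|^2=k=o(b^2)$, the result follows. \qed

\section{Fixed Dimension, Arbitrary Loss, and Non-normal Errors}

We now adopt the assumptions of Leeb and P\"otscher (2008). The dimension $k$ is fixed, and the rows $x_j'$ of $X$ satisfy $n^{-1}\sum_jx_jx_j'\to Q>0$. The errors are independent and identically distributed with mean zero and unit variance. Their density $f$ has an absolutely continuous derivative and Fisher information $0<I_f<\infty$. Let $\alpha_n\to0$ and $z_n=\sqrt{2\log(1/\alpha_n)}$. We assume that
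\begin{equation}
\Lambda_n(s_n):=\sum_{j=1}^n\log\frac{f(\epsilon_j)}{f(\epsilon_j+n^{-1/2}x_j's_n)}=\tfrac12I_f\,s_n'Qs_n+o_p(z_n^2)\qquad\text{whenever }s_n=O(z_n). \label{lln}
\end{equation}

For normal errors, (\ref{lln}) holds for every such sequence $\alpha_n$, by direct computation. It also holds if $\log f$ has a bounded continuous second derivative and $z_n\max_j|x_j|=o(\sqrt n)$. [By Taylor's formula, a summand with shift $u\to0$ has mean $(I_f/2+o(1))u^2$ and variance $O(u^2)$.]

Without any additional assumption, (\ref{lln}) holds if $\alpha_n$ tends to zero slowly enough. Indeed, the model is locally asymptotically normal (Koul and Wang (1984)), so that $\Lambda_n(s_n)$ converges in law to $N(\frac12I_fs'Qs,I_fs'Qs)$ whenever $s_n\to s$. Hence there are a constant $C$ and integers $n_r$ such that
\[
P\bigl(|\Lambda_n(s)-\tfrac12I_fs'Qs|>r^{7/4}\bigr)\le Cr^{-1/2}\qquad\text{for }n\ge n_r\text{ and }|s|\le r^{3/2}.
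\]
It then suffices that $n\ge n_{\lceil z_n\rceil}$ for large $n$.

Define the ellipsoid and the box
\[
\mathcal E=\{s:I_f\,s'Qs\le1\},\qquad\mathcal B=\{s:I_f\,s_i^2\le(Q^{-1})_{ii}\text{ for all }i\}.
\]

\begin{theorem}\label{fixed}
Assume (\ref{lln}). Let $l$ be any nonnegative loss function, and let $0<\rho<1$. If $P_0(\hat\theta\ne0)\le\alpha_n$ for all large $n$, then
\begin{equation}
\sup_\theta E_\theta\,l\bigl(n^{1/2}(\hat\theta-\theta)\bigr)\ge(1-o(1))\sup_{s\in\rho z_nK}l(s) \label{general}
\end{equation}
holds with $K=\mathcal E$. If $\hat\theta$ is $\alpha_n$-sparse, it holds with $K=\mathcal B$.

Suppose that the errors are normal, $z_n=o(\sqrt n)$, and $l$ is the square of any fixed norm. Then in both cases the maximal risk $(1+o(1))z_n^2\sup_{s\in K}l(s)$ is attainable. In the first case it is attained by an estimator whose probability of a false selection is at most $\alpha_n$ for each fixed $\theta$ and all large $n$.
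\end{theorem}

This contains Theorem 2.1 of Leeb and P\"otscher (2008). Their sparsity condition gives $P_0(\hat\theta\ne0)\to0$, so that we can choose a slowly decreasing $\alpha_n$ above this probability. The right-hand side of (\ref{general}) then tends to $\sup_sl(s)$.

The theorem also separates pointwise from uniform sparsity. With normal errors, the smallest maximal scaled mean squared error is asymptotic to $2\log(1/\alpha_n)\lambda_{\max}(Q^{-1})$ under the former, and to $2\log(1/\alpha_n)\tr(Q^{-1})$ under the latter.

\medskip
\textbf{Proof of Theorem \ref{fixed}:} We replace the contiguity argument of Leeb and P\"otscher by the usual quantitative change of measure. For $s\in\rho z_n\mathcal E$, any $\theta$, and any event $F$,
\[
P_\theta(F)\le\alpha_n^{-\rho}P_{\theta-s/\sqrt n}(F)+P\bigl(\Lambda_n(s)>\rho z_n^2/2\bigr).
\]
By (\ref{lln}) and $\rho^2<\rho$, the last term tends to zero uniformly in $s$. For $\sqrt n\theta\in\rho z_n\mathcal E$, take $s=\sqrt n\theta$ and $F=\{\hat\theta\ne0\}$. For $\sqrt n\theta\in\rho z_n\mathcal B$ and each $i$, take $s=\sqrt n\theta_iQ^{-1}e_i/(Q^{-1})_{ii}$ and $F=\{\hat\theta_i\ne0\}$. This $s$ lies in $\rho z_n\mathcal E$, and $\theta-s/\sqrt n$ has $i$-th coordinate zero. In both cases we obtain $P_\theta(\hat\theta=0)\to1$, uniformly over $\sqrt n\theta\in\rho z_nK$. The risk at $\theta$ is at least $l(-\sqrt n\theta)P_\theta(\hat\theta=0)$, which proves (\ref{general}).

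Now let the errors be normal. For $K=\mathcal B$, use hard-thresholding at $\sigma_i\sqrt{2\log(2k/\alpha_n)}$. This is $\alpha_n$-sparse by the union bound. For $K=\mathcal E$, let $\hat\theta$ be a point with the fewest nonzero coordinates in the confidence ellipsoid
\[
\{\vartheta:(\vartheta-Y)'X'X(\vartheta-Y)\le\chi^2_{k,1-\alpha_n}\}.
\]
[For definiteness, use restricted least squares and break ties in a fixed order.] Since $\chi^2_{k,1-\alpha_n}\sim z_n^2=o(n)$, the diameter of this set tends to zero. For fixed $\theta$ and large $n$, if the set contains $\theta$, then all of its points are nonzero on the support of $\theta$. In that event $\hat\theta$ has the same support as $\theta$. Both estimators satisfy $\sqrt n(\hat\theta-Y)\in(1+o(1))z_nK$ for every value of $Y$, while $E\,l(\sqrt nZ)=O(1)$. The triangle inequality completes the proof. \qed

\section{Conclusion}

We have determined the price that Leeb and P\"otscher (2008) showed must be paid for sparsity. An estimator that rarely selects an irrelevant regressor makes, at some parameter value, an error as large as the half-widths of the smallest simultaneous confidence box, measured in the norm of interest. When $\alpha\to0$, hard-thresholding at these half-widths is asymptotically minimax among such estimators. As far as worst-case risk is concerned, there is thus nothing to be gained to first order from more elaborate selection procedures, unless the design is extremely collinear and sign errors are tolerated.

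In that exceptional case we have shown that the formula can fail, but we have not determined the exact risk. Our results for growing dimension also assume normal errors and a monotone norm, and so they do not cover prediction loss for non-orthogonal designs.

\section{References}
{\parindent0pt\parskip3pt

Anderson, T.~W. (1955): The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170-176.

Bickel, P.~J. (1983): Minimax estimation of the mean of a normal distribution subject to doing well at a point. In: \emph{Recent Advances in Statistics}, 511-528. New York: Academic Press.

Boucheron, S., Lugosi, G., \& P. Massart (2013): \emph{Concentration Inequalities}. Oxford: Oxford University Press.

Brown, L.~D. \& M.~G. Low (1996): A constrained risk inequality with applications to nonparametric functional estimation. \emph{Annals of Statistics} 24, 2524-2535.

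Chen, W.-K., Dafnis, N., \& G. Paouris (2015): Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics} 280, 643-689.

Ding, J., Eldan, R., \& A. Zhai (2015): On multiple peaks and moderate deviations for the supremum of a Gaussian field. \emph{Annals of Probability} 43, 3468-3493.

Duchi, J.~C. \& F. Ruan (2021): A constrained risk inequality for general losses. In: \emph{Proceedings of the 24th International Conference on Artificial Intelligence and Statistics}.

Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348-1360.

Koul, H.~L. \& W. Wang (1984): Local asymptotic normality of randomly censored linear regression model. \emph{Statistics \& Decisions}, Supplement Issue No.~1, 17-30.

Ledoux, M. \& M. Talagrand (1991): \emph{Probability in Banach Spaces}. Berlin: Springer-Verlag.

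Leeb, H. \& B.~M. P\"otscher (2008): Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{Journal of Econometrics} 142, 201-211. arXiv:0704.1466.

Micciancio, D. \& O. Regev (2007): Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM Journal on Computing} 37, 267-302.

Montiel Olea, J.~L. \& M. Plagborg-M{\o}ller (2019): Simultaneous confidence bands: theory, implementation, and an application to SVARs. \emph{Journal of Applied Econometrics} 34, 1-17.

Mossel, E. \& J. Neeman (2015): Robust optimality of Gaussian noise stability. \emph{Journal of the European Mathematical Society} 17, 433-482.

Neeman, J. (2014): A multidimensional version of noise stability. \emph{Electronic Communications in Probability} 19. arXiv:1307.8082.

Peikert, C. (2010): An efficient and parallel Gaussian sampler for lattices. In: \emph{Advances in Cryptology -- CRYPTO 2010}, 80-97. Berlin: Springer-Verlag.

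P\"otscher, B.~M. (2009): Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\=a} 71-A, 1-18.

P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065-2082.

P\"otscher, B.~M. \& U. Schneider (2011): Distributional results for thresholding estimators in high-dimensional Gaussian regression models. \emph{Electronic Journal of Statistics} 5, 1876-1934.

Shaffer, J.~P. (1980): Control of directional errors with stagewise multiple test procedures. \emph{Annals of Statistics} 8, 1342-1347.

Song, Q. \& G. Cheng (2023): Optimal false discovery control of minimax estimators. \emph{Bernoulli} 29. arXiv:1812.10013.

Wu, X. \& X. Zhou (2019): On Hodges' superefficiency and merits of oracle property in model selection. \emph{Annals of the Institute of Statistical Mathematics} 71. arXiv:1608.03081.

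Yang, Y. (2005): Can the strengths of AIC and BIC be shared? A conflict between model identification and regression estimation. \emph{Biometrika} 92, 937-950.

}
\end{document}
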